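# Folding the diagonal: a short proof of the Bleher–Homma–Roeder theorems on correlations between zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher, Homma and Roeder found the short-range asymptotics, long-range decay and universal scaling limit of the pair correlation of zeros of Kostlan systems. We give a short, self-contained proof of these results, with smaller error terms. The main step is to write $f(s,w)=P(s^2,w)+sQ(s^2,w)$. This turns the singular two-point problem for $f$ into a nonsingular one-point problem for $(P,Q)$. The factor $t^{2-n}$ then comes from the chain rule, and the leading constant comes from the variances of two Taylor coefficients. The same identity answers their question on how the constant depends on the geometry of a submanifold.

## 1. Introduction

### Setting

Let $a_\alpha$ be independent standard Gaussian vectors in $\mathbb R^n$. The *Kostlan system* of degree $d$, in an affine chart of $\mathbb{RP}^k$, and the *Bargmann–Fock system* on $\mathbb R^n$ are

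$$
f_d(z)=\sum_{|\alpha|\le d}\sqrt{\frac{d!}{\alpha!\,(d-|\alpha|)!}}\;a_\alpha z^\alpha,
\qquad
f_\infty(x)=\sum_\alpha \frac{a_\alpha x^\alpha}{\sqrt{\alpha!}}.
$$

Each has $n$ independent components, with covariance $(1+z\cdot z')^d$ and $e^{x\cdot y}$ respectively. The homogenization of $f_d$ has covariance $(Z\cdot Z')^d$, and $e^{-|x|^2/2}f_\infty(x)$ has covariance $e^{-|x-y|^2/2}$. Hence the laws of both zero sets are invariant under isometries. Here $\mathbb{RP}^k$ carries the metric of the unit sphere.

Let $N_\delta(x)$ be the metric ball of radius $\delta$ about $x$. As in [BHR], the *correlation function* at distinct points is

$$
K(x_1,\dots,x_m)=\lim_{\delta\to0}
\frac{\Pr(\text{each }N_\delta(x_i)\text{ contains a zero})}{\prod_i\Pr(N_\delta(x_i)\text{ contains a zero})}.
$$

We denote it by $K_n$ for $f_\infty$, by $K_{n,d}$ for $f_d$ on $\mathbb{RP}^n$, and by $K_{n,d,M}$ for $f_d$ restricted to an $n$-dimensional submanifold $M\subset\mathbb{RP}^k$. For $m=2$, the first two depend only on the distance $t$ between the points.

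Suppose $M$ is $C^2$ and $p\in M$. After a rotation, $p$ is the origin of the affine chart, $T_pM=\mathbb R^n\times\{0\}$, and $M$ is locally the graph of a $C^2$ map $\psi$ with $\psi(0)=0$ and $D\psi(0)=0$. As in [BHR, §7.1], put $\operatorname{proj}_p(x)=(x,\psi(x))$. Finally, set

$$
A_n=\frac{\sqrt\pi\;\Gamma(\frac{n+2}2)}{2\,\Gamma(\frac{n+1}2)}.
$$

**Theorem.** Let $n\ge1$.

**(a) Short range.** For fixed $d\ge3$, as $t\to0$,
$$
K_{n,d}(t)=\frac{d-1}{d^{n/2}}\,A_n\,t^{2-n}+O(t^{4-n}),
\qquad
K_n(t)=A_n\,t^{2-n}+O(t^{4-n}).
$$

**(b) Long range.** As $t\to\infty$, we have $K_n(t)=1+O(t^4e^{-t^2})$.

**(c) Universality.** Let $M\subset\mathbb{RP}^k$ be an $n$-dimensional $C^2$ submanifold, $p\in M$ and $m\ge2$. As $d\to\infty$,
$$
K_{n,d,M}\Big(\operatorname{proj}_p\frac{x_1}{\sqrt d},\dots,\operatorname{proj}_p\frac{x_m}{\sqrt d}\Big)=K_n(x_1,\dots,x_m)+O(1/d),
$$
uniformly on compact sets of $m$-tuples of distinct points of $T_pM$.

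**(d) Complex universality.** Statement (c) also holds for complex submanifolds of $\mathbb{CP}^k$, with complex variables and standard complex Gaussian coefficients in $f_d$ and $f_\infty$.

### Previous work

Theorems 1–4 of Bleher, Homma and Roeder [BHR] are these statements for $m=2$, with the larger errors $O(t^{3-n})$, $O(te^{-t^2/2})$ and $O(d^{-1/2})$. They extend work of Bleher and Di [BD] in one real variable and of Bleher, Shiffman and Zelditch [BSZ] on compact complex manifolds. I know of three existing approaches in the real case.

1. **Explicit inversion.** The proof in [BHR] inverts the two-point covariance matrix and diagonalizes a submatrix of the inverse. It then expands the eigenvalues, passes to spherical coordinates on $(S^{2n-1})^n$, and uses moments of random parallelotopes. Universality needs a further $6\times6$ determinant, multinomial estimates and a square-root perturbation lemma.

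2. **Explicit regression.** Work on the variance of the number of roots [W; AW, Ch. 12; AADL, §3.2] expresses the pair density through $\mathbb E|\det X\det Y|$, for two correlated Gaussian matrices $X,Y$. This is a much shorter route to the leading term in (a). One must still compute the conditional variances and correlations, expand these $0/0$ expressions at $t=0$, and control the expectation as $(X,Y)$ degenerates. The formula uses isotropy, so it does not give (c). The Lipschitz estimate at infinity in [AADL] gives the error $O(t^2e^{-t^2/2})$ in (b).

3. **Divided differences.** This method goes back to Cuzick [C]. Combined with Taylor expansion of the conditioned Jacobians, it gives the leading term in (a). See the sketch in [GS, §1.2], and [AD] for the corresponding asymptotics for critical points. General versions for any number of points use Kergin interpolation or multijets [GS, AL, AGLS].

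### What is new

The main simplification is the exact identity (3) below, which I have not seen used for this problem. Its ingredients are classical: $P$ and $Q$ are symmetric divided differences, and writing an even function as a function of $s^2$ is familiar from Whitney [Wh]. The gain comes from differentiating $P$ and $Q$ in the variable $u=s^2$. The Jacobians then factor exactly, and the Gaussian vector that remains is nondegenerate even at $t=0$.

As a result, all four parts follow from the Kac–Rice formula and one standard fact: a nondegenerate Gaussian integral is smooth in its covariance. We prove both in §2. We never compute a conditional covariance, and we evaluate only Gaussian integrals with independent coordinates. The smaller errors and the extension to $m$ points require no extra work.

Sections 2–5 contain the whole proof and use no result from the papers cited. Section 6 answers the question posed in [BHR, §8].

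## 2. Two standard lemmas

Let $(V,W)$ be a centred Gaussian vector, where $V$ is nondegenerate with density $p_V$. For a continuous function $\varphi$ of polynomial growth, write

$$
\langle\varphi(W)\rangle_V=p_V(0)\,\mathbb E[\varphi(W)\mid V=0].
$$

For an invertible linear map $T$, we have $\langle\,\cdot\,\rangle_{TV}=|\det T|^{-1}\langle\,\cdot\,\rangle_V$.

**Lemma 1.** On the set of positive definite matrices, $\langle\varphi(W)\rangle_V$ is a $C^\infty$ function of the covariance matrix $C$ of $(V,W)$.

*Proof.* It equals $\int\varphi(w)\gamma_C(0,w)\,dw$, where $\gamma_C$ is the Gaussian density. Locally uniformly in $C$, each derivative of $\gamma_C(0,w)$ with respect to $C$ is $O(e^{-c|w|^2})$ for some $c>0$. Differentiate under the integral sign. ∎

The *jet* of a field $h$ at $x$ is $(h(x),Dh(x))$. Define

$$
R_h(x_1,\dots,x_m)=\Big\langle\prod_i|\det Dh(x_i)|\Big\rangle_{(h(x_1),\dots,h(x_m))}.
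$$

The Kac–Rice formula is usually stated for factorial moments [AW, Ch. 6]. Since $K$ is defined by probabilities, we prove that version. The lemma covers all the fields in this paper.

**Lemma 2 (Kac–Rice).** Let $U\subset\mathbb R^n$ be open, with a continuous Riemannian metric. Let $h=\sum_{j\ge1}\xi_jh_j$, where the $\xi_j$ are independent standard Gaussians and the $C^1$ maps $h_j:U\to\mathbb R^n$ have summable $C^1$ norms on compact sets. If $V=(h(x_1),\dots,h(x_m))$ is nondegenerate and each $R_h(x_i)>0$, then

$$
K(x_1,\dots,x_m)=\frac{R_h(x_1,\dots,x_m)}{R_h(x_1)\cdots R_h(x_m)}.\tag{1}
$$

*Proof.* Let $B_i$ be the open unit ball of the inner product at $x_i$. The set $(N_\delta(x_i)-x_i)/\delta$ lies between $(1-o(1))B_i$ and $(1+o(1))B_i$. Let $\Pi_\delta$ be the probability that each $N_\delta(x_i)$ contains a zero. We show that

$$
\delta^{-mn}\,\Pi_\delta\longrightarrow R_h(x_1,\dots,x_m)\prod_i\operatorname{vol}B_i.\tag{2}
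$$

Dividing by the same statement for each single point gives (1).

Put $L(x)=\mathbb E[h(x)V^{\mathsf T}]\operatorname{Cov}(V)^{-1}$ and $h_0=h-LV$. Then $L$ is $C^1$, and $L(x_i)v=v_i$ for $v=(v_1,\dots,v_m)$. The field $h_0$ is independent of $V$, vanishes at each $x_i$, and has the law of $h$ given $V=0$. Let $\chi_\delta(v)$ be the indicator that $h_0+\delta Lv$ has a zero in each $N_\delta(x_i)$. Substituting $V=\delta v$ gives

$$
\delta^{-mn}\,\Pi_\delta=\mathbb E\int\chi_\delta(v)\,p_V(\delta v)\,dv.
$$

*Pointwise limit.* Put $J_i=Dh_0(x_i)$. Uniformly for bounded $z$,
$$
T_\delta(z):=\delta^{-1}(h_0+\delta Lv)(x_i+\delta z)\longrightarrow J_iz+v_i.
$$
If $-v_i\notin J_i\overline{B_i}$, there is therefore no zero in $N_\delta(x_i)$ for small $\delta$. If $J_i$ is invertible and $-v_i=J_iz_0$ with $z_0\in B_i$, there is one. Indeed, $z-J_i^{-1}T_\delta(z)$ tends uniformly to $z_0$, so by Brouwer's theorem it has a fixed point in a small closed ball about $z_0$. The remaining $v_i$ form a null set. Thus $\chi_\delta$ tends almost everywhere to the indicator of $\prod_i(-J_iB_i)$, a set of volume $\prod_i|\det J_i|\operatorname{vol}B_i$.

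*Domination.* Let $S$ be the supremum of $\|Dh_0\|$ on fixed small balls about the $x_i$. By Minkowski's inequality, $S$ has all moments. If $y_i\in N_\delta(x_i)$ are zeros of $h_0+\delta Lv$, then $|L(y_i)v|=|h_0(y_i)|/\delta\le cS$. Also $L(y_i)v=v_i+O(\delta)|v|$. Hence $|v|\le c'S$ for $\delta<\delta_0$, with $c'$ and $\delta_0$ deterministic. The integrand is thus at most $p_V(0)\mathbf 1_{\{|v|\le c'S\}}$, and dominated convergence gives (2). ∎

## 3. Short range: proof of (a)

### The fold

Write points of $\mathbb R^n$ as $(s,w)\in\mathbb R\times\mathbb R^{n-1}$. Split a field $h$ into its even and odd parts in $s$:

$$
h(s,w)=P(s^2,w)+s\,Q(s^2,w).
$$

Fix $s>0$ and let $x_\pm=(\pm s,0)$. Below, $P$, $Q$ and their derivatives in the variables $(u,w)$ are evaluated at $(u,w)=(s^2,0)$. The chain rule gives

$$
h(x_\pm)=P\pm sQ,\qquad
\partial_sh(x_\pm)=Q\pm2s\,(\partial_uP\pm s\,\partial_uQ),\qquad
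\partial_wh(x_\pm)=\partial_wP\pm s\,\partial_wQ.
$$

So $h(x_+)=h(x_-)=0$ exactly when $P=Q=0$, and then $|\det Dh(x_\pm)|=2s\,|\det(DP\pm sDQ)|$. The linear map $(P,Q)\mapsto(P+sQ,P-sQ)$ has determinant $\pm(2s)^n$. Therefore, whenever $(P,Q)$ is nondegenerate,

$$
\boxed{\,R_h(x_+,x_-)=(2s)^{2-n}\,\big\langle\,|\det(DP+sDQ)\det(DP-sDQ)|\,\big\rangle_{(P,Q)}\,}\tag{3}
$$

### Letting $s\to0$

Take $h=f_\infty$, or $h=f_d$ with $k=n$ and $d\ge3$. Then $P$ and $Q$ are power series in $(u,w)$, so the covariance of $(P,Q,DP,DQ)$ at $(u,0)$ is smooth in $u$. At $u=0$, the vectors $P,Q$ and the columns of $DP,DQ$ are the coefficients in $h$ of the following monomials:

| $P$ | $Q$ | $DP$ | $DQ$ |
|---|---|---|---|
| $1$ | $s$ | $s^2,\ w_1,\dots,w_{n-1}$ | $s^3,\ sw_1,\dots,sw_{n-1}$ |

These monomials are distinct and have degree at most $3$. Their coefficients are therefore independent and nondegenerate, and Lemma 1 applies near $u=0$.

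For fixed matrices $X,Y$, the polynomial $\det(X+sY)\det(X-sY)$ is even in $s$ and has the nonnegative constant term $(\det X)^2$. For $s\le1$, its absolute value thus differs from $(\det X)^2$ by at most $c_ns^2(\|X\|+\|Y\|)^{2n}$. Apply Lemma 1 to $(\det DP)^2$ and to $(\|DP\|+\|DQ\|)^{2n}$. Since $u=s^2$, the bracket in (3) equals

$$
\big\langle(\det DP)^2\big\rangle_{(P,Q)}\Big|_{u=0}+O(s^2).
$$

Near $s=0$, the function $R_h((s,0))$ is smooth by Lemma 1 and even by reflection symmetry. Hence $R_h(x_+)R_h(x_-)=R_h(0)^2+O(s^2)$.

### The constant

In each component of $h$, the constant coefficient has variance $1$. Let $\sigma^2$ be the variance of a linear coefficient, and $\tau^2$ that of the coefficient of $s^2$. Let $G$ be an $n\times n$ matrix of independent standard Gaussians. By independence,

$$
\big\langle(\det DP)^2\big\rangle_{(P,Q)}\Big|_{u=0}
=\frac{\tau^2\sigma^{2n-2}\,\mathbb E(\det G)^2}{(2\pi)^n\sigma^n},
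\qquad
R_h(0)=\frac{\sigma^n\,\mathbb E|\det G|}{(2\pi)^{n/2}}.
$$

By Gram–Schmidt, $|\det G|$ is a product of independent $\chi$ variables with $1,\dots,n$ degrees of freedom. Thus
$$
\mathbb E|\det G|^r=\prod_{j=1}^n2^{r/2}\,\frac{\Gamma(\frac{j+r}2)}{\Gamma(\frac j2)}.
$$
For $r=1,2$ this product telescopes, giving $\mathbb E(\det G)^2/(\mathbb E|\det G|)^2=2A_n$. Now (1) and (3) yield

$$
K(x_+,x_-)=(2s)^{2-n}\Big(\frac{2\tau^2}{\sigma^{n+2}}\,A_n+O(s^2)\Big).\tag{4}
$$

For $f_\infty$, we have $\sigma^2=1$, $\tau^2=\frac12$ and $t=2s$. For $f_d$, we have $\sigma^2=d$, $\tau^2=\binom d2$ and $t=2\arctan s=2s(1+O(s^2))$. This proves (a). ∎

## 4. Long range: proof of (b)

The field $g=e^{-|x|^2/2}f_\infty$ has the same zeros as $f_\infty$, and its components have covariance $e^{-|x-y|^2/2}$. Differentiating this kernel shows that the jet of $g$ at each point is a standard Gaussian vector. It also shows that the jets at two points $x,y$ at distance $t\ge1$ have joint covariance

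$$
\begin{pmatrix}I&H\\H^{\mathsf T}&I\end{pmatrix},\qquad \|H\|=O(t^2e^{-t^2/2}).
$$

By Lemma 1, the right side of (1) is a function $\Phi(H)$ that is defined and smooth for all small matrices $H$. Independence gives $\Phi(0)=1$.

Changing the sign of the second jet replaces $H$ by $-H$. It changes neither the condition $g(y)=0$ nor $|\det Dg(y)|$. So $\Phi$ is even, its derivative at $0$ vanishes, and

$$
K_n(t)=\Phi(H)=1+O(\|H\|^2)=1+O(t^4e^{-t^2}).\qquad∎
$$

*Remark.* Section 6 of the arXiv version of [BHR] asserts that a submatrix $\Omega$ of the inverse covariance satisfies $\|I-\Omega\|=O(t^2e^{-t^2})$. In fact $\Omega$, like $H$, has entries of order $t^2e^{-t^2/2}$, so the argument there gives only $O(te^{-t^2/4})$. Part (b) shows that the bound stated in [BHR] is nevertheless true.

## 5. Universality: proof of (c) and (d)

**The limit is nondegenerate.** Let $\ell$ be a nontrivial linear combination of values and first derivatives at distinct points $x_1,\dots,x_m$. Applied to one component of $f_\infty$, it has variance $\sum_\alpha|\ell(x^\alpha)|^2/\alpha!$. This is positive, because a polynomial can have arbitrarily prescribed jets at finitely many points. So the joint covariance $C$ of the jets of $f_\infty$ is positive definite. As the tuple ranges over a compact set, $C$ stays in a compact set of positive definite matrices.

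**The covariances converge.** In the chart $x\mapsto\operatorname{proj}_p(x/\sqrt d)$, the restricted system is $h_d(x)=f_d(x/\sqrt d,\psi(x/\sqrt d))$. Its components have covariance

$$
\kappa_d(x,y)=\Big(1+\frac{x\cdot y+\psi_d(x)\cdot\psi_d(y)}d\Big)^d,
\qquad \psi_d(x)=\sqrt d\,\psi(x/\sqrt d).
$$

Since $\psi$ is $C^2$ with $\psi(0)=0$ and $D\psi(0)=0$, both $\psi_d$ and $D\psi_d$ are $O(d^{-1/2})$ on bounded sets. Also $(1+z/d)^d=e^z+O(1/d)$ on bounded subsets of $\mathbb C$, and by Cauchy's estimates the same holds for the derivatives in $z$. By the chain rule,

$$
\partial_x^\alpha\partial_y^\beta\big(\kappa_d(x,y)-e^{x\cdot y}\big)=O(1/d)\qquad(|\alpha|\le1,\ |\beta|\le1)
$$

on bounded sets. This says that the joint covariance of the jets of $h_d$ is $C+O(1/d)$.

**Conclusion.** Lemma 1 gives $R_{h_d}=R_{f_\infty}+O(1/d)$ uniformly, both for the $m$-tuple and for each single point. The one-point function $R_{f_\infty}$ is continuous and positive. For each large $d$, apply Lemma 2 in this chart, with the metric pulled back from $M$. Formula (1) gives (c).

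**The complex case.** Apply Lemma 2 on $\mathbb C^n=\mathbb R^{2n}$. The real Jacobian determinant of a holomorphic map $h$ is $|\det_{\mathbb C}\partial h|^2$, so we apply Lemma 1 to the real and imaginary parts of the complex jets $(h,\partial h)$. These jets are circular complex Gaussian vectors. Their real covariance is therefore a linear function of their Hermitian covariance, and is positive definite when the latter is. The argument above now applies, with Hermitian products in the kernels and $\bar\partial_y$ in place of $\partial_y$. This proves (d). ∎

## 6. The constant on a curved submanifold

Bleher, Homma and Roeder [BHR, §8] ask how the leading short-range constant at fixed degree depends on the local geometry of $M$. Identity (3) gives the answer.

**Proposition.** Let $M\subset\mathbb{RP}^k$ be an $n$-dimensional $C^2$ submanifold with second fundamental form $\mathrm{II}$. Let $v\in T_pM$ be a unit vector, and fix $d\ge1$. Then

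$$
\lim_{t\downarrow0}\;t^{n-2}\,K_{n,d,M}\big(\operatorname{proj}_p(tv/2),\operatorname{proj}_p(-tv/2)\big)
=\frac{A_n}{d^{n/2}}\Big(d-1+\tfrac12|\mathrm{II}_p(v,v)|^2\Big).
$$

*Proof.* Rotate so that $v$ is the first basis vector, and put $h(x)=f_d(x,\psi(x))$ and $s=t/2$. The metric in the affine chart is Euclidean up to $O(|z|^2)$, so $\mathrm{II}_p(v,v)=\partial_s^2\psi(0)$.

Identity (3) uses $P$ and $Q$ only for $u>0$, where they are $C^2$. Second-order Taylor expansion shows that, at $(s^2,0)$ and as $s\to0$,

$$
P\to h(0),\qquad Q\to\partial_sh(0),\qquad
DP\to\big(\tfrac12\partial_s^2h(0),\ \partial_wh(0)\big),\qquad sDQ\to0.
$$

For the last limit, note that $s\,\partial_wQ=\frac12(\partial_wh(x_+)-\partial_wh(x_-))$ and
$$
2s^2\partial_uQ=\tfrac12\big(\partial_sh(x_+)+\partial_sh(x_-)\big)-Q=o(s).
$$
Since $h$ is a finite Gaussian sum, the joint covariances converge as well.

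The bracket $\langle\varphi(W)\rangle_V$ is continuous in the covariance as long as $V$ stays nondegenerate. Indeed, given $V=0$, the vector $W$ has the law of $\Sigma^{1/2}Z$, where $Z$ is standard Gaussian and $\Sigma$ depends continuously on the covariance. Dominated convergence then applies. We may therefore pass to the limit in the bracket in (3).

Writing $e_i$ for the unit multi-indices, we have $h(0)=a_0$, $\partial_ih(0)=\sqrt d\,a_{e_i}$ for $i\le n$, and

$$
\tfrac12\partial_s^2h(0)=\sqrt{\tbinom d2}\;a_{2e_1}+\frac{\sqrt d}2\sum_{j=1}^{k-n}\partial_s^2\psi_j(0)\,a_{e_{n+j}}.
$$

These vectors are independent. The computation of the constant in (4) thus applies with $\sigma^2=d$ and $\tau^2=\binom d2+\frac d4|\mathrm{II}_p(v,v)|^2$, which gives the stated limit. ∎

For the parabola $y=bx^2$ and $d=3$, the limit is $\frac{\pi}{2\sqrt3}(1+b^2)$. This agrees with the example computed in [BHR, §8].

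## References

- **[AADL]** D. Armentano, J.-M. Azaïs, F. Dalmao, J. R. León, *On the asymptotic variance of the number of real roots of random polynomial systems*, Proc. Amer. Math. Soc. 146 (2018), 5437–5449; arXiv:1703.08163.
- **[AD]** J.-M. Azaïs, C. Delmas, *Mean number and correlation function of critical points of isotropic Gaussian fields and some results on GOE random matrices*, arXiv:1911.02300.
- **[AGLS]** M. Ancona, L. Gass, T. Letendre, M. Stecconi, *Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems*, arXiv:2501.10226.
- **[AL]** M. Ancona, T. Letendre, *Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields*, arXiv:2307.10659.
- **[AW]** J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.
- **[BD]** P. Bleher, X. Di, *Correlations between zeros of a random polynomial*, J. Statist. Phys. 88 (1997), 269–305.
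- **[BHR]** P. M. Bleher, Y. Homma, R. K. W. Roeder, *Two-point correlation functions and universality for the zeros of systems of SO(n+1)-invariant Gaussian random polynomials*, arXiv:1502.01427.
- **[BSZ]** P. Bleher, B. Shiffman, S. Zelditch, *Universality and scaling of correlations between zeros on complex manifolds*, Invent. Math. 142 (2000), 351–395.
- **[C]** J. Cuzick, *Conditions for finite moments of the number of zero crossings for Gaussian processes*, Ann. Probab. 3 (1975).
- **[GS]** L. Gass, M. Stecconi, *The number of critical points of a Gaussian field: finiteness of moments*, arXiv:2305.17586.
- **[W]** M. Wschebor, *On the Kostlan–Shub–Smale model for random polynomial systems. Variance of the number of roots*, J. Complexity 21 (2005).
- **[Wh]** H. Whitney, *Differentiable even functions*, Duke Math. J. 10 (1943).
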